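# Stochastic synthesis-degradation processes: optimal first-passage bounds and the critical rate beyond Poisson synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searchers that degrade can outperform a single permanent searcher if they are synthesized faster than a critical rate $b_c$. For Poisson synthesis, a small-rate expansion gives $b_c\propto\sqrt d$ at weak degradation $d$. We show that this expansion is the beginning of an inequality valid at all rates. We find the smallest mean reaction time compatible with the mean and variance of the single-particle search, and deduce the exact range of $b_c$ for every $d$. We then allow arbitrary waiting times and burst sizes, and prove that one equation fixes $b_c$ at small $d$ for any search with a finite mean. The square-root law is one of several scaling laws that it contains. We also tighten both of the known bounds on the mean reaction time, prove that Brownian searchers beat resetting at every rate once $b/d$ reaches the golden ratio, and show that a constant synthesis rate is within a factor 2 of the cheapest protocol.

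---

Many cellular signals are carried by molecules with short lives. Cytokines are consumed within a limited distance of the cell that secretes them [1], and morphogens decay as they spread through an embryo [2]. A prompt response requires production to make up for these losses. Production is itself irregular: genes fire in bursts, pass through several intermediate steps and display refractory periods [3,4].

In the standard model of stochastic synthesis and degradation (SSD), one particle leaves a source at $t=0$ and further particles are born there at a Poisson rate $b$. The particles move independently and degrade at rate $d$. The reaction occurs at the time $t_1$ when an intact particle first reaches a target. Mercado-Vásquez and Boyer [5] and Linn and Kumar [6] obtained the distribution of $t_1$, extending work on the case $d=0$ [7,8]. For $b=d=r$, the mean particle density equals that of one particle under stochastic resetting (SR) at rate $r$ [9], although the first-passage statistics differ.

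Let $T_0$ be the first-passage time (FPT) of one non-degrading particle, with mean $m$ and coefficient of variation $c$. A central finding of Ref. [5] is that the mean first-passage time (MFPT) $T_{b,d}=\langle t_1\rangle$ falls below $m$ when $b$ exceeds

$$b_c(d)=\frac1c\sqrt{\frac{2d}{m}}+O(d). \tag{1}$$

This relation was derived perturbatively, for Poisson synthesis and FPT distributions with exponential or faster decay. Later studies have treated limiting regimes and production in bursts [10], as well as time-dependent Poisson rates [11]. To our knowledge, no optimal counterpart of Eq. (1) is known at finite $d$, and $b_c$ has not been determined for non-exponential waiting times.

In this Letter, we solve both problems. The main results are the optimal bounds (10) and (13), which hold at all rates, and the relation (16), which holds for any renewal synthesis. Moment bounds have been studied for resetting [12], where the MFPT depends on one value of the Laplace transform of the FPT distribution. In SSD it is a nonlinear functional of the whole distribution. We handle it by combining its convexity with the classical sign-change argument for higher-order convex orderings [13]. Proofs are given in the Supplemental Material (SM).

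*Survival probability.* Denote by $P_0$ the distribution of $T_0$, which may have atoms, and by $\widetilde P_0$ its Laplace transform. We write $q_0(t)={\rm Prob}(T_0>t)$ and $x_+=\max(x,0)$. The probability that no particle born after $t=0$ has reacted by time $t$, and the MFPT, are [5,6]

$$Q^{(0)}(t)=e^{-b\langle e^{-dT_0}(t-T_0)_+\rangle},\qquad T_{b,d}=\int_0^\infty{\rm d}t\,Q^{(0)}(t)-\frac1b . \tag{2}$$

A particle reaches the target before degrading with probability $p=\widetilde P_0(d)$, assumed positive. Such successful particles are born at rate $\beta=bp$. Their travel time $\sigma$ has the distribution $e^{-du}P_0(u)/p$, with mean and variance

$$s=-\partial_d\ln\widetilde P_0(d),\qquad V_d=\partial_d^2\ln\widetilde P_0(d). \tag{3}$$

Both are finite for $d>0$, even in open domains. With $y(t)=\langle(t-\sigma)_+\rangle$, Eq. (2) becomes

$$T_{b,d}=\frac{1-p}{bp}+R, \tag{4}$$

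$$R=\int_0^\infty{\rm d}t\,e^{-\beta y(t)}-\frac1\beta=\int_0^\infty{\rm d}t\,{\rm Prob}(\sigma>t)\,e^{-\beta y(t)} . \tag{5}$$

Thus $R$ is the MFPT of non-degrading particles with FPT $\sigma$ and synthesis rate $\beta$. This decomposition appears in Ref. [6], whose universal bounds read $0\le R\le s$.

*Mean first-passage time and search costs.* Both bounds can be improved. Let $f(x)=(1-e^{-x})/x$, which decreases from $f(0)=1$ to $0$. For all $b,d>0$ and any $P_0$ with $s>0$,

$$s\,f\!\left(\frac{\beta V_d}{s}\right)\le R\le s\,f(z-\beta s),\qquad\text{where}\quad f(z)=\frac{1-\widetilde P_0(d+\beta)/p}{\beta s} \tag{6}$$

defines $z\ge\beta s$ (SM, Sec. I). Only $\widetilde P_0$ is needed. Both inequalities are equalities when $T_0$ takes the value $0$ and one other value.

For Brownian motion on the semi-infinite line, started at a distance $x_0$ from the target, $\widetilde P_0(d)=e^{-x_0\sqrt{d/D}}$. At $b=d=D/x_0^2$, Eq. (6) gives $2.174<T_{b,d}<2.182$ in units of $x_0^2/D$. The bounds of Ref. [6] give $1.718<T_{b,d}<2.219$.

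A simpler upper bound connects SSD with SR. If each successful particle is removed when the next one is born, the search can only slow down, and it becomes SR at rate $\beta$ applied to $\sigma$. The known formula $T^{(SR)}_r=[1/\widetilde P_0(r)-1]/r$ [14], used with the distribution of $\sigma$, then gives

$$R\le\frac1\beta\left[\frac{p}{\widetilde P_0(d+\beta)}-1\right],\qquad\text{or}\qquad T_{b,d}\le\frac{d+\beta}{b}\,T^{(SR)}_{d+\beta}. \tag{7}$$

In the Brownian example, Linn and Kumar proved that $T_{\nu r,r}/T_r^{(SR)}\to\sqrt{1+\nu}/\nu$ as $r\to0$. They found by quadrature that the ratio stays below 1 for all $r$ when $\nu$ exceeds the golden ratio $\phi$ [6]. Equation (7) yields a proof (SM, Sec. II), so that

$$T_{\nu r,r}<T_r^{(SR)}\ \text{ for all } r>0\quad\Longleftrightarrow\quad\nu\ge\phi=\frac{1+\sqrt5}{2}. \tag{8}$$

Consider next the cost $\Theta=\langle t_1\rangle+\lambda\langle n\rangle$, where $n$ counts the particles born in $[0,t_1]$. It was minimized over constant rates in Refs. [5,10], and a related cost was optimized over launch times in Ref. [15]. These optimizations require knowledge of $P_0$. Let $\Theta_{\rm opt}$ be the infimum over all synthesis protocols, including those with bursts or with feedback from the particles. Poisson synthesis at the rate $b=1/\lambda$ has a cost

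$$\Theta_{1/\lambda,d}\le2\Theta_{\rm opt}-\lambda \tag{9}$$

for every $P_0$ and $d$. No schedule drawn up in advance from $\lambda$ alone can guarantee a factor smaller than 2 (SM, Sec. III). The choice $b=1/\lambda$ spends on production as fast as on waiting, in the manner of the rent-or-buy rule of online algorithms [16].

*Optimal bound at all $b$ and $d$, CV-criterion.* Suppose now that $m$ and $c>0$ are finite, as is typical in bounded domains. For all $b>0$ and $d\ge0$ (SM, Sec. I),

$$T_{b,d}\ge T^-_{b,d}\equiv\frac{1}{bc^2}\left[1-\frac{e^{-bmc^2}}{K}\right],\qquad K=\frac{1+c^2e^{dm(1+c^2)}}{1+c^2}. \tag{10}$$

The bound cannot be improved for any $m$, $c$, $b$ or $d$. It is attained when $T_0=0$ with probability $c^2/(1+c^2)$ and $T_0=m(1+c^2)$ otherwise. This distribution idealizes a particle released next to one absorbing end of an interval, which either exits at once or is carried to the other end by a strong drift.

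Since $\ln K=dmc^2+d^2m^2c^2/2+O(d^3)$, small and comparable rates give

$$T^-_{b,d}=\frac{b+d}{b}\,m-\frac{m^2}{2b}\left[(b+d)^2c^2-d^2\right]+O(b^2). \tag{11}$$

This is exactly the expansion found for $T_{b,d}$ in Ref. [5]. Equation (10) therefore resums that result into an inequality with no restriction on the rates.

The criterion $c>1/2$ of Ref. [5] tells when $T_{r,r}$ initially decreases from its limit $2m$ at $r\to0$. Equation (10) tells when $T_{r,r}$ can fall below $m$. By convexity $K\ge e^{dmc^2}$, so $T_{r,r}/m\ge(1-e^{-2x})/x$ with $x=rmc^2$. Hence

$$T_{r,r}<m\quad\text{requires}\quad rmc^2>0.7968\ldots, \tag{12}$$

the positive root of $x=1-e^{-2x}$. This constant is optimal, because $K\to e^x$ when $c\to\infty$ at fixed $x$.

*Critical synthesis rate.* For $d>0$, Eqs. (4) and (5) show that $T_{b,d}$ decreases continuously and strictly with $b$. It goes from infinity to the lower edge of the support of $P_0$, which is below $m$. The equation $T_{b,d}=m$ thus has a unique root $b_c(d)$.

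With $x=bmc^2$, the condition $T^-_{b,d}=m$ reads $(1-x)e^x=1/K$. Therefore

$$b_c(d)\ge b_-(d)\equiv\frac{1+W_0\!\left(-1/(eK)\right)}{mc^2}, \tag{13}$$

where $W_0$ is the principal branch of the Lambert function. Moreover, as $P_0$ runs over all distributions with given $m$ and $c$, the critical rate takes every value in $[b_-(d),\infty)$ (SM, Sec. IV). Equation (13) is thus all that the first two moments imply about $b_c$ at finite $d$. At small $d$, $b_-=c^{-1}\sqrt{2d/m}-2d/3+O(d^{3/2})$.

A third moment supplies an upper bound, again for every $d$ (SM, Sec. IV):

$$b_c(d)\le e^{dm}\left[\frac1c\sqrt{\frac{2d}{m}}+\frac{4d}{3}\,\frac{\langle T_0^3\rangle-m\langle T_0^2\rangle}{m^3c^4}\right]. \tag{14}$$

Equations (13) and (14) prove Eq. (1), with explicit error bounds, whenever $\langle T_0^3\rangle<\infty$.

*Non-Poissonian synthesis.* We keep one initial particle, whose birth starts the clock. Production events now occur at the times $(\xi_1+\dots+\xi_k)/b$, where the $\xi_i$ are independent copies of any variable $\xi>0$ with unit mean. Each event releases an independent number $N\ge1$ of particles, drawn from any distribution. We assume only that $T_0$ is not constant and that $m<\infty$. The MFPT is nonincreasing in $b$, and we set $b_c=\inf\{b:T_{b,d}<m\}$.

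Let $Y$ be the reaction time of the synthesized particles alone. Then $t_1=\min(T_0,Y)$ if the initial particle survives its trip, and $t_1=Y$ otherwise. This gives the exact balance

$$T_{b,d}-m=\mathcal L-\mathcal G,\qquad\mathcal L=\left\langle(1-e^{-dT_0})(Y-T_0)_+\right\rangle,\qquad\mathcal G=\left\langle(T_0-Y)_+\right\rangle . \tag{15}$$

The loss $\mathcal L$ is the delay caused by the death of the initial particle. The gain $\mathcal G$ is the time saved when a later particle overtakes it.

Let $Z$ be the smallest of $N$ further independent copies of $T_0$, and let $\Delta=(T_0-Z)_+$. Bounding both terms of Eq. (15) from both sides (SM, Sec. V), we obtain

$$\lim_{d\to0}\frac{b_c(d)}{\hat b(d)}=1,\qquad\text{where }\hat b\text{ is the unique root of}\quad G(b)\equiv\left\langle(b\Delta-\xi)_+\right\rangle=dm. \tag{16}$$

The many-particle problem reduces to a race between one particle and one delayed burst. No condition on the tails or the smoothness of the distributions is needed. Three scaling laws follow (SM, Sec. VI), in which $\simeq$ means that the ratio tends to 1.

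Firstly, suppose that ${\rm Prob}(\xi\le x)\simeq Ax^\alpha$ at small $x$, with $A,\alpha>0$, and that $\langle T_0^{1+\alpha}\rangle<\infty$. Then

$$b_c\simeq\left[\frac{(1+\alpha)\,dm}{A\langle\Delta^{1+\alpha}\rangle}\right]^{1/(1+\alpha)} . \tag{17}$$

Poisson synthesis of single particles has $A=\alpha=1$ and $\langle\Delta^2\rangle=m^2c^2$. The leading term of Eq. (1) thus holds whenever the variance is finite. If production takes $k$ equal exponential steps, then $\alpha=k$ and $b_c\propto d^{1/(k+1)}$.

Bursts affect only the prefactor in Eq. (17). For Poisson timing, use $\Delta\le T_0$ and bound the maximum over a burst by the sum. This gives $\langle\Delta^2\rangle\le m^2\min(1+c^2,\langle N\rangle c^2)$. At small $d$, bursts therefore lower $b_c$ by a factor of at most $\sqrt{1+c^{-2}}$. They raise the critical output of particles $\langle N\rangle b_c$ by a factor of at least $\sqrt{\langle N\rangle}$.

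Secondly, suppose that $q_0(t)\simeq(t_0/t)^\theta$ with $\theta>1$, and that $\langle\xi^{1-\theta}\rangle<\infty$. For the waiting times above, this means $\theta<1+\alpha$. Then, for any burst size,

$$b_c\simeq\frac1{t_0}\left[\frac{(\theta-1)\,dm}{\langle\xi^{1-\theta}\rangle}\right]^{1/\theta}. \tag{18}$$

The exponent of $d$ is thus $1/\min(\theta,1+\alpha)$, with a logarithmic correction at $\theta=1+\alpha$.

Thirdly, suppose that there is a refractory period, so that the support of $\xi$ starts at $\xi_*>0$. If $q_0(t)=e^{-\mu t+o(t)}$ with $\mu>0$, then

$$b_c\simeq\frac{\mu\,\xi_*}{\ln[1/(dm)]}. \tag{19}$$

For Brownian particles produced periodically in an interval of length $L$ with absorbing ends, $\xi_*=1$ and $\mu=\pi^2D/L^2$. Weak degradation is then far harder to compensate than with Poisson synthesis. A new particle is never born early, so it almost never overtakes the first one.

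The small-rate CV-criterion also depends on the waiting times. Take $N=1$ and $c<\infty$, and let ${\rm Prob}(\xi\le x)/x\to A\in[0,\infty)$ as $x\to0$. Then (SM, Sec. VII)

$$T_{r,r}=2m-\frac{rm^2}{2}\left[(3+A)c^2-1\right]+o(r). \tag{20}$$

The threshold is $c=1/\sqrt{3+A}$. It equals $1/2$ for Poisson synthesis [5], and $1/\sqrt3$ for multistep or periodic synthesis.

*Conclusion.* For Poisson synthesis, the mean and variance of the single-particle search fix the smallest possible MFPT and the range of the critical rate, at all rates. For renewal synthesis with bursts, Eq. (16) determines the critical rate at weak degradation. Its scaling is set by the shortest waiting times or by the longest searches, and the square-root law is one case among several.

We do not claim that the upper bound (14) is optimal. Equation (16) is a small-$d$ result and assumes independent waiting times and exponential lifetimes. Optimal bounds at finite $d$ for non-Poissonian synthesis remain to be found.

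**References**

[1] G. Altan-Bonnet and R. Mukherjee, Nat. Rev. Immunol. **19**, 205 (2019).

[2] J. A. Drocco, E. F. Wieschaus, and D. W. Tank, Phys. Biol. **9**, 055004 (2012).

[3] J. M. Pedraza and J. Paulsson, Science **319**, 339 (2008).

[4] C. V. Harper *et al.*, PLoS Biol. **9**, e1000607 (2011).

[5] G. Mercado-Vásquez and D. Boyer, *Stochastic synthesis-degradation processes: first-passage properties and connections with resetting*, arXiv:2602.11095.

[6] S. Linn and A. Kumar, *Dynamic redundancy and mortality in stochastic search*, arXiv:2601.07096.

[7] D. Campos and V. Méndez, Phys. Rev. E **109**, 064109 (2024).

[8] H.-R. Tung and S. D. Lawley, SIAM J. Appl. Math. **85**, 2145 (2025).

[9] M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. **106**, 160601 (2011).

[10] D. Boyer and G. Mercado-Vásquez, *Stochastic synthesis and degradation of arbitrary diffusive processes*, arXiv:2611.04843.

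[11] J. Giral-Barajas, S. Linn, and P. C. Bressloff, *Universality in the target arrival statistics of non-conservative search processes*, arXiv:2606.16025.

[12] D. Starkov and S. Belan, *Universal performance bounds of restart*, arXiv:2209.06611; S. Belan, arXiv:2403.08409.

[13] M. Denuit, C. Lefèvre, and M. Shaked, Math. Inequal. Appl. **1**, 585 (1998).

[14] S. Reuveni, Phys. Rev. Lett. **116**, 170601 (2016).

[15] H. Meyer and H. Rieger, *Optimal number of agents in a collective search and when to launch them*, arXiv:2401.05851.

[16] A. R. Karlin, M. S. Manasse, L. Rudolph, and D. D. Sleator, Algorithmica **3**, 79 (1988).

---

# Supplemental Material

We use Chebyshev's association inequality several times: two nonincreasing functions of the same random variable have a nonnegative covariance. In particular, $s\le m$.

## I. Bounds on the mean first-passage time

Let $X\ge0$ have a finite mean $\bar X>0$. For $a\ge\bar X$, let $X_a$ equal $a$ with probability $\bar X/a$ and $0$ otherwise. Define

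$$\eta(t)=\langle(t-X)_+\rangle-\langle(t-X_a)_+\rangle=\langle(X-t)_+\rangle-\langle(X_a-t)_+\rangle . \tag{S1}$$

The two forms agree because the means are equal. On $[0,a]$, $\eta$ is a convex function minus a linear one, and $\eta(0)=0$. Hence $\eta(t)/t$ is nondecreasing there. For $t\ge a$, the second form gives $\eta\ge0$. There is thus a time $t_*$ with $\eta\le0$ before it and $\eta\ge0$ after it.

Suppose that $\int_0^\infty{\rm d}t\,\omega\eta=0$ for some weight $\omega>0$. Then every bounded nonincreasing function $h$ satisfies

$$\int_0^\infty{\rm d}t\,h\,\omega\,\eta=\int_0^\infty{\rm d}t\,[h(t)-h(t_*)]\,\omega\,\eta\le0 . \tag{S2}$$

The inequality is reversed if $h$ is nondecreasing.

*Proof of Eq. (10).* Take $X=T_0$ and $a=m(1+c^2)$. Then $X_a$ has mass $w=c^2/(1+c^2)$ at zero and the same second moment as $T_0$. Hence $\int_0^\infty{\rm d}t\,\eta=(\langle T_0^2\rangle-\langle X_a^2\rangle)/2=0$.

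Let $Q_*$ be the function $Q^{(0)}$ of Eq. (2) for the FPT $X_a$. It equals $e^{-bwt}$ up to $t=a$, and then decays at the rate $bp_*$, with $p_*=w+(1-w)e^{-da}=Ke^{-da}$. The corresponding MFPT $T_*$ obeys

$$bT_*=\frac{1-e^{-bwa}}{w}+\frac{e^{-bwa}}{p_*}-1 . \tag{S3}$$

Since $wa=mc^2$, $1/w-1=1/c^2$ and $1/w-1/p_*=1/(c^2K)$, we have $T_*=T^-_{b,d}$.

Now apply $e^{-x}-e^{-x_*}\ge-e^{-x_*}(x-x_*)$ under the integral in Eq. (2), and exchange the integral with the average:

$$T_{b,d}-T_*\ge-b\left[\langle g(T_0)\rangle-\langle g(X_a)\rangle\right],\qquad g(u)=e^{-du}\int_u^\infty{\rm d}t\,(t-u)Q_*(t). \tag{S4}$$

The second derivative

$$g''(u)=e^{-du}\left[Q_*(u)+2d\int_u^\infty{\rm d}t\,Q_*(t)+d^2\int_u^\infty{\rm d}t\,(t-u)Q_*(t)\right] \tag{S5}$$

is bounded and decreasing. As $g$ and $g'$ decay exponentially, $g(u)=\int_0^\infty{\rm d}t\,g''(t)(t-u)_+$. The bracket in Eq. (S4) therefore equals $\int_0^\infty{\rm d}t\,g''\eta$. It is nonpositive by Eq. (S2) with $\omega=1$, which proves Eq. (10).

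*Proof of Eq. (6).* At $d=0$, Eq. (10) reads $T_{b,0}\ge mf(bmc^2)$. Applied to the FPT $\sigma$ and the rate $\beta$, this is the lower bound. If $V_d=0$, Eq. (5) gives $R=s$ directly.

For the upper bound, note that $\langle e^{-\beta\sigma}\rangle=\widetilde P_0(d+\beta)/p$. Jensen's inequality gives $0<1-\langle e^{-\beta\sigma}\rangle\le\beta sf(\beta s)$. Hence $z$ exists, is unique and satisfies $z\ge\beta s$.

Take $X=\sigma$ and $a=z/\beta$. Then $1-\langle e^{-\beta X_a}\rangle=\beta sf(z)=1-\langle e^{-\beta\sigma}\rangle$, and so

$$\int_0^\infty{\rm d}t\,e^{-\beta t}\eta(t)=\frac{\langle e^{-\beta\sigma}\rangle-\langle e^{-\beta X_a}\rangle}{\beta^2}=0 . \tag{S6}$$

For the travel time $X_a$, Eq. (5) gives $R_*=sf(z-\beta s)$. Using $1-e^{x}\le-x$,

$$R-R_*=\int_0^\infty{\rm d}t\,e^{-\beta y}\left(1-e^{\beta\eta}\right)\le-\beta\int_0^\infty{\rm d}t\,e^{\beta[t-y(t)]}\,e^{-\beta t}\eta(t). \tag{S7}$$

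The function $t-y(t)=\langle\min(t,\sigma)\rangle$ is bounded and nondecreasing. The reversed form of Eq. (S2), with $\omega=e^{-\beta t}$, shows that $R\le R_*$.

## II. Brownian particles on the semi-infinite line

For $\nu<\phi$, the limit $\sqrt{1+\nu}/\nu$ of Ref. [6] exceeds 1, so SR is faster at small $r$. Since $T_{b,d}$ decreases with $b$, it remains to treat $\nu=\phi$.

Set $\zeta=x_0\sqrt{r/D}$ and $u=\sqrt{1+\phi e^{-\zeta}}-1$, so that $0<u<1/\phi$. Then $\beta=ru(u+2)$ and $\widetilde P_0(r+\beta)/p=e^{-\zeta u}$. Equations (4) and (7) give

$$rT_{\phi r,r}\le\frac{e^\zeta-1}{\phi}+\frac{e^{\zeta u}-1}{u(u+2)}, \tag{S8}$$

while $rT_r^{(SR)}=e^\zeta-1$. As $1-1/\phi=1/\phi^2$, it suffices to show that

$$\frac{e^{\zeta u}-1}{u(e^\zeta-1)}<e^{-\zeta/(2\phi^2)}\le\frac{u+2}{\phi^2}. \tag{S9}$$

The left member equals $e^{-\zeta(1-u)/2}\sinh(\zeta u/2)/[u\sinh(\zeta/2)]$. The first inequality follows from $1-u>1/\phi^2$ and from the convexity of $\sinh$ on the positive axis.

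The arithmetic-geometric mean inequality with weights $1/\phi^2$ and $1/\phi$ gives $1+\phi e^{-x}\ge\phi^2e^{-x/\phi}$. Using it twice,

$$u+2\ge1+\phi e^{-\zeta/(2\phi)}\ge\phi^2e^{-\zeta/(2\phi^2)},$$

which is the second inequality.

## III. Comparison of the search costs

Label the particles in order of birth. Let $\tau_k$ be the travel time of particle $k$, set to infinity if it degrades first. The $\tau_k$ are independent and identically distributed, and a protocol only chooses the birth times. Take any protocol of finite cost, and let $J$ label the particle that reacts first. Then $J\le n$ and $\tau_J\le t_1$.

Now give the same $\tau_k$ to particles born at independent Poisson times, the first one at $t=0$. Particle $J$ is then born at the mean time $\langle J-1\rangle/b$, and the search ends no later than its arrival. Hence

$$T_{b,d}\le\langle t_1\rangle+\frac{\langle n\rangle-1}{b}, \tag{S10}$$

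where the averages refer to the original protocol. At $b=1/\lambda$, the right-hand side is $\Theta-\lambda$. Poisson synthesis uses $1+bT_{b,d}$ particles on average [5], so $\Theta_{1/\lambda,d}=2T_{1/\lambda,d}+\lambda\le2\Theta-\lambda$. This proves Eq. (9).

To see that the factor 2 is optimal, set $\lambda=1$. Consider a schedule, possibly random but independent of the particles, with $M(t)$ births in $[0,t]$. Suppose that its cost is at most $(1+\kappa)\Theta_{\rm opt}$ for all $P_0$ and $d\ge0$, with $0<\kappa<1$.

For $d=0$ and a constant $T_0=t$, one has $\Theta_{\rm opt}\le t+1$. The schedule costs at least $t+\langle M(t)\rangle$, so $\langle M(t)\rangle\le\kappa t+2$ for every $t$.

Next let $T_0=0$ with probability $\epsilon$ and $T_0=\infty$ otherwise. Very fast Poisson synthesis shows that $\Theta_{\rm opt}\le1/\epsilon$. Any schedule of finite cost has $\langle n\rangle\ge1/\epsilon$. With Jensen's inequality,

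$$\frac\kappa\epsilon\ge\langle t_1\rangle=\int_0^\infty{\rm d}t\,\left\langle(1-\epsilon)^{M(t)}\right\rangle\ge\frac{(1-\epsilon)^2}{\kappa\,|\ln(1-\epsilon)|}. \tag{S11}$$

Letting $\epsilon\to0$ gives $\kappa\ge1$, a contradiction.

## IV. Range of the critical rate for Poisson synthesis

For $0<\epsilon\le m$, let $T_0=m-\epsilon$ with probability $m^2c^2/(m^2c^2+\epsilon^2)$, and $T_0=m+m^2c^2/\epsilon$ otherwise. These distributions all have mean $m$ and coefficient of variation $c$. At $\epsilon=m$ one recovers the extremal distribution, for which $b_c=b_-$.

For any $\epsilon$, one has $R\ge m-\epsilon$ and $1/p\ge e^{d(m-\epsilon)}$. Equation (4) then gives $b_c\ge[e^{d(m-\epsilon)}-1]/\epsilon$, which diverges as $\epsilon\to0$. The MFPT is continuous in $(\epsilon,b)$ and strictly decreasing in $b$. Hence $b_c$ is continuous in $\epsilon$ and covers $[b_-,\infty)$.

To prove Eq. (14), let $y_0(t)=\langle(t-T_0)_+\rangle$. Chebyshev's inequality gives $y\ge y_0$, and therefore $R\le T_{\beta,0}$. Define $I_k=\int_0^\infty{\rm d}t\,q_0y_0^k$. From $1-e^{-x}\ge x/(1+x)$ and the Cauchy-Schwarz inequality,

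$$m-T_{\beta,0}=\int_0^\infty{\rm d}t\,q_0\left(1-e^{-\beta y_0}\right)\ge\int_0^\infty{\rm d}t\,\frac{\beta q_0y_0}{1+\beta y_0}\ge\frac{\beta I_1^2}{I_1+\beta I_2}. \tag{S12}$$

If $T_0'$ is an independent copy of $T_0$, then $I_1=\frac12\langle(T_0-T_0')_+^2\rangle=m^2c^2/2$. Using $y_0^2\le\langle(t-T_0')_+^2\rangle$,

$$I_2\le\tfrac16\left\langle|T_0-T_0'|^3\right\rangle\le\tfrac16\left\langle(T_0-T_0')^2(T_0+T_0')\right\rangle=\tfrac13\left(\langle T_0^3\rangle-m\langle T_0^2\rangle\right). \tag{S13}$$

By Eqs. (4) and (S12), $T_{b,d}\le m$ as soon as $\beta^2I_1^2\ge(1-p)(I_1+\beta I_2)$. This holds when

$$\beta\ge\sqrt{\frac{1-p}{I_1}}+\frac{(1-p)I_2}{I_1^2}. \tag{S14}$$

Equation (14) follows from $\beta=bp$, $1-p\le dm$ and $p\ge e^{-dm}$.

## V. Derivation of the critical rate for renewal synthesis

*The loss.* Follow one designated particle in each burst. The index of the first successful one is geometric with mean $1/p$ and independent of the $\xi_i$. Hence $\langle Y\rangle\le1/(bp)+s\le1/(bp)+m$. Also $bY\ge\xi_1$, and $Y$ is independent of $T_0$. With Jensen's inequality for the average over $\xi_1$,

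$$\left\langle(1-e^{-dT_0})(1-bT_0)_+\right\rangle\le b\mathcal L\le(1-p)\left(\frac1p+bm\right). \tag{S15}$$

Since $(1-e^{-dT_0})/d\le T_0$, dominated convergence gives $b\mathcal L/(dm)\to1$ whenever $b$ and $d$ both tend to zero, at any relative speed.

*The gain.* Let $\epsilon_b={\rm Prob}(bT_0>\xi)$, which tends to zero with $b$. We show that

$$p\,G(b)\le b\,\mathcal G\le\frac{G(b)}{1-\epsilon_b}, \tag{S16}$$

where the upper bound requires $\epsilon_b<1$.

Let $Z_k$ be the smallest FPT in burst $k$, ignoring degradation. Given the FPTs, the fastest particle of the first burst survives its trip with probability $e^{-dZ_1}$. In that case $Y\le\xi_1/b+Z_1$. Therefore

$$b\,\mathcal G\ge\left\langle e^{-dZ_1}(bT_0-bZ_1-\xi_1)_+\right\rangle\ge\langle e^{-dZ_1}\rangle\,G(b)\ge p\,G(b). \tag{S17}$$

The second step is Chebyshev's inequality in $Z_1$. The third holds because $Z_1$ is at most one copy of $T_0$.

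For the upper bound, switch off degradation. This replaces $Y$ by $Y_0\le Y$, so $\mathcal G\le\mathcal G_0\equiv\langle(T_0-Y_0)_+\rangle\le m$. By renewal, $Y_0=\xi_1/b+\min(Z_1,Y_0')$, where $Y_0'$ is a copy of $Y_0$ independent of $T_0$, $\xi_1$ and $Z_1$. With $U=T_0-\xi_1/b$,

$$(T_0-Y_0)_+=(U-Z_1)_++\left[\min(U,Z_1)-Y_0'\right]_+\le(U-Z_1)_++\mathbf 1_{U>0}\,(Z_1-Y_0')_+ . \tag{S18}$$

The first term has mean $G(b)/b$. The two factors of the last term are independent, with means $\epsilon_b$ and at most $\mathcal G_0$. Hence $\mathcal G_0\le G(b)/b+\epsilon_b\mathcal G_0$, which completes the proof of Eq. (S16).

*Proof of Eq. (16).* The function $G$ is continuous, convex and nondecreasing, with $G(0)=0$. It is unbounded, because $\Delta>0$ with positive probability when $T_0$ is not constant. The root $\hat b$ is therefore unique. Convexity also gives $G(\kappa\hat b)\ge\kappa dm$ for $\kappa>1$, and $G(\kappa\hat b)\le\kappa dm$ for $0<\kappa<1$.

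Suppose first that $G(b)>0$ for all $b>0$, so that $\hat b\to0$ with $d$. Fix $\kappa$ and take $b=\kappa\hat b$. Then $b\mathcal L/(dm)\to1$, $p\to1$ and $\epsilon_b\to0$.

- If $\kappa>1$, Eq. (S16) gives $b\mathcal G/(dm)\ge p\kappa$. Hence $T_{b,d}<m$ for small $d$, and $b_c\le\kappa\hat b$.
- If $\kappa<1$, it gives $b\mathcal G/(dm)\le\kappa/(1-\epsilon_b)$. Hence $T_{b,d}>m$ for small $d$, and $b_c\ge\kappa\hat b$.

As $\kappa$ is arbitrary, $b_c/\hat b\to1$.

Otherwise, $G$ vanishes on a maximal interval $[0,b_0]$ with $b_0>0$, and $\hat b\to b_0$. For $b\le b_0$, one has $T_0\le\xi_k/b+Z_k$ almost surely for every $k$. Then $\mathcal G=0$ and $T_{b,d}\ge m$. For fixed $b>b_0$, $\mathcal L\to0$ with $d$, while $\mathcal G\ge pG(b)/b$ stays away from zero. Thus $b_c\to b_0$ as well.

## VI. Calculation of $G(b)$ at small $b$

With $\Psi(x)={\rm Prob}(\xi\le x)$,

$$G(b)=\left\langle\int_0^{b\Delta}{\rm d}x\,\Psi(x)\right\rangle=\int_0^\infty{\rm d}x\,\Psi(x)\,{\rm Prob}(\Delta>x/b). \tag{S19}$$

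If $\Psi(x)\simeq Ax^\alpha$, then $\Psi(x)/x^\alpha$ is bounded on $(0,\infty)$. When $\langle T_0^{1+\alpha}\rangle<\infty$, dominated convergence in the first form gives

$$G(b)\simeq\frac{A\langle\Delta^{1+\alpha}\rangle}{1+\alpha}\,b^{1+\alpha}, \tag{S20}$$

and hence Eq. (17).

If $q_0(t)\simeq(t_0/t)^\theta$, then ${\rm Prob}(\Delta>t)=\langle q_0(t+Z)\rangle\simeq(t_0/t)^\theta$. This probability is also bounded by a constant times $t^{-\theta}$ for all $t>0$. When $\langle\xi^{1-\theta}\rangle<\infty$, dominated convergence in the second form gives

$$G(b)\simeq(bt_0)^\theta\int_0^\infty{\rm d}x\,\frac{\Psi(x)}{x^\theta}=\frac{\langle\xi^{1-\theta}\rangle}{\theta-1}(bt_0)^\theta, \tag{S21}$$

and hence Eq. (18).

In the marginal case $\theta=1+\alpha$, split the integral at $x=Bb$ and $x=\delta$, with $B$ large and $\delta$ small. The two outer ranges contribute $O(b^\theta)$. In the middle range, the integrand equals $A(bt_0)^\theta/x$ up to a factor arbitrarily close to 1. Thus $G\simeq A(bt_0)^\theta\ln[1/(bt_0)]$, and

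$$b_c\simeq\frac1{t_0}\left[\frac{\theta\,dm}{A\ln[1/(dm)]}\right]^{1/\theta}. \tag{S22}$$

Finally, let the support of $\xi$ start at $\xi_*>0$. Choose $z_0$ with ${\rm Prob}(Z\le z_0)>0$. For any $\delta>0$,

$$\delta\,\Psi(\xi_*+\delta)\,{\rm Prob}(Z\le z_0)\,q_0\!\left(\frac{\xi_*+2\delta}{b}+z_0\right)\le G(b)\le\int_{\xi_*}^\infty{\rm d}x\,q_0(x/b). \tag{S23}$$

If $q_0(t)=e^{-\mu t+o(t)}$, it follows that $b\ln G(b)\to-\mu\xi_*$, which gives Eq. (19).

## VII. Expansion of the MFPT at small $r$

For $N=1$, the variable $Y-\xi_1/b$ is distributed as $t_1$, so $\langle Y\rangle=1/b+T_{b,d}$. Conditioning on the fate of the initial particle gives $T_{b,d}=(1-p)\langle Y\rangle+p\langle\min(\sigma,Y)\rangle$. Since $\langle Y\rangle$ is finite, this rearranges to

$$T_{b,d}=\frac{1-p}{bp}+s-\frac1p\left\langle e^{-dT_0}(T_0-Y)_+\right\rangle . \tag{S24}$$

For a finite variance,

$$\frac{1-p}{p}=dm+\frac{d^2m^2(1-c^2)}{2}+o(d^2),\qquad s=m-dm^2c^2+o(d). \tag{S25}$$

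The last average in Eq. (S24) is bounded below by keeping only the first synthesized particle, and above by Eq. (S16):

$$\frac1b\left\langle e^{-d(T_0+Z)}\int_0^{b\Delta}{\rm d}x\,\Psi(x)\right\rangle\le\left\langle e^{-dT_0}(T_0-Y)_+\right\rangle\le\frac{G(b)}{b(1-\epsilon_b)} . \tag{S26}$$

Set $b=d=r\to0$. The ratio $\Psi(x)/x$ is bounded and tends to $A$, and $\langle\Delta^2\rangle=m^2c^2$. By dominated convergence, both sides of Eq. (S26) equal $Arm^2c^2/2+o(r)$. Inserting this and Eq. (S25) into Eq. (S24) gives Eq. (20).
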